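\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newtheorem{count-exa}{Counter-example}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\1{\mathbbm{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BL}{\mathrm{BL}}

\begin{document}

\title{Wasserstein convergence of Markov processes with hard killing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Markov processes which contract in Wasserstein distance and are killed when they leave a sublevel set $\{\Phi<r\}$ of a Lipschitz function. For all levels $r$ outside a set of Hausdorff dimension zero, we prove that a coupling estimate gives exact asymptotics of the survival probability and convergence of the conditional distributions, up to a period in discrete time. No density, small set, strong Feller property, irreducibility or boundary regularity is required. The exceptional set can be uncountable. We also characterize uniform exponential convergence. The results apply to iterated random contractions, to switched dynamical systems with state-dependent rates and to dissipative equations with L\'evy noise.
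\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $a\in(0,1)$, let $(\theta_n)_{n\geq1}$ be independent symmetric random signs, and kill the Bernoulli convolution
\begin{equation}
\label{eq:Bernoulli}
X_{n+1}=aX_n+\theta_{n+1}
\end{equation}
at its exit time $\tau$ from an open set $D$. Does the law of $X_n$ given $\tau>n$ converge? Two copies of the chain driven by the same signs approach each other geometrically fast. However, one of them may be killed while the other survives, no matter how close they are. The function $x\mapsto\P_x(\tau>n)$ is discontinuous, and the chain has no smoothing effect to repair this. The obstruction is real: for $a=1/2$ and a suitable interval $D$, the conditional laws converge along no arithmetic progression (Section~\ref{sec:counter}). We show in this article that such failures are exceptional, in a strong sense and for a general class of contracting processes.

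For soft killing at a Lipschitz rate, the question was solved by Champagnat, Strickler and Villemonais~\cite{CSV}. They proved that a single estimate, the exponential decay of the distance between two coupled copies when one of them is conditioned to survive, implies exponential convergence in Wasserstein distance to a quasi-stationary distribution. Their proof goes through a uniform Lipschitz bound on the logarithm of the survival probability, which is false for hard killing.

The general criteria which do allow hard killing give convergence in total variation, and this cannot be expected for~\eqref{eq:Bernoulli}. They rest on Doeblin conditions~\cite{CV16,CV23,CVred}, on the strong Feller property~\cite{GNW} or on domination by a regular kernel~\cite{V25}. For degenerate Feller processes, existence of a quasi-stationary distribution is proved in~\cite{BCOV}, and convergence under further assumptions. Piecewise deterministic processes absorbed at a boundary are treated in~\cite{Tough} in dimension at most two, or with constant drifts. Without regularization, the convergence results that we know concern one-dimensional models. The exact asymptotics of~\cite{HKW} for autoregressive chains require a density, and Vysotsky and Wachtel~\cite{VW} solved the case of~\eqref{eq:Bernoulli} killed below $0$ for $a\leq2/3$. They use that the past of a surviving path can be read from its present position, which brings the problem close to that of expanding interval maps with holes~\cite{LMD}.

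We consider processes on a Polish space, in discrete or continuous time, killed outside $\{\Phi<r\}$ for an arbitrary Lipschitz function $\Phi$. Our main result is that the coupling estimate of~\cite{CSV}, together with stability of the coupling over one unit of time, remains sufficient \emph{for all $r$ outside a set of Hausdorff dimension zero}. The survival probability is then equivalent to $c\,t^je^{-\lambda_0t}$ for an integer $j\geq0$, and the conditional distributions converge, up to a period in discrete time. The exceptional levels, the factor $t^j$ and the period cannot be removed. Under a purely topological irreducibility condition we obtain exponential convergence to a unique quasi-stationary distribution, ergodicity of the $Q$-process and a quasi-ergodic theorem. In contrast with~\cite{CSV}, our constants are not explicit.

The proof has two parts. We first show that the killed semigroup is quasi-compact, on a space of discontinuous functions built from the coupling, as soon as surviving paths are unlikely to end exponentially close to the boundary. This space is inspired by the oscillation spaces of Keller~\cite{Keller} and Saussol~\cite{Saussol}, with the semigroup itself in place of a reference measure. The condition is an analogue of the boundary pressure condition of~\cite{BPS}. We then prove that the condition holds at most levels, by freezing the conditioning at a nearby rational level and applying a Borel--Cantelli argument. Exclusion of parameters is classical for deterministic piecewise contractions, which are generically asymptotically periodic~\cite{BD,NPR,JL}, with an exceptional set of dimension zero for contracted rotations~\cite{LN}. Our theorem can be read as a stochastic counterpart of these results.

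Section~\ref{sec:results} contains the statements. The two parts of the proof occupy Sections~\ref{sec:underB} and~\ref{sec:generic}, and the consequences are derived in Section~\ref{sec:other}. Section~\ref{sec:applications} treats iterated contractions, switched systems and equations with L\'evy noise, and ends with counter-examples.

\section{A general criterion for convergence of conditional distributions under hard killing}

\subsection{Results}
\label{sec:results}

Let $(E,d)$ be a complete separable metric space with $d\leq1$. We write $\|f\|_\BL$ for the sum of the supremum norm and the Lipschitz constant of $f$. The Wasserstein distance $\cW_d(\mu,\nu)$ is the supremum of $|\mu(f)-\nu(f)|$ over real $1$-Lipschitz functions $f$.

Let $I=\Z_+$ or $I=\R_+$, and let $(\P_x)_{x\in E}$ be a time-homogeneous Markov family, Borel in $x$, on the space of paths $X=(X_t)_{t\in I}$. Paths are c\`adl\`ag if $I=\R_+$. The shifts are denoted by $\vartheta_t$ and the natural filtration by $(\mathcal F_t)$. We fix a \emph{Markovian coupling}, that is, a Markov family $(\P_{(x,y)})$ of the same kind on $E^2$ under which the two components $X$ and $Y$ have laws $\P_x$ and $\P_y$.

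Hard killing is described by a function $\Phi:E\to\R$ and a level $r\in\R$. We also allow soft killing, through an adapted right-continuous functional $V_t\in[0,\infty)$ with $V_0=0$ and $V_{t+s}=V_t+V_s\circ\vartheta_t$. The reader may keep in mind the case $V=0$. We set
\[
D_r=\{\Phi<r\},\qquad M_t=\sup_{s\leq t}\Phi(X_s),\qquad Z^r_t=e^{-V_t}\1_{M_t<r},\qquad P^r_tf(x)=\E_x[Z^r_tf(X_t)].
\]
Then $(P_t^r)_{t\in I}$ is a semigroup. We drop the index $r$ when no confusion is possible, and we write $Z_t^X=Z_t(X)$ and $Z_t^Y=Z_t(Y)$. A \emph{quasi-stationary distribution} with absorption rate $\lambda$ is a probability measure $\nu$ on $D$ such that $\nu P_t=e^{-\lambda t}\nu$ for all $t\in I$.

\paragraph{Standing assumption}
The function $\Phi$ is $1$-Lipschitz, and there is a constant $C_S$ such that, for all $x,y\in E$,
\begin{equation}
\label{eq:standing}
\E_{(x,y)}\Delta_0\leq C_S\,d(x,y),\quad\text{where }\Delta_0=1\wedge\sup_{t\leq1}\big(d(X_t,Y_t)+|V_t(X)-V_t(Y)|\big).
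\end{equation}

Any Lipschitz function $\Phi$ can be rescaled to fit this assumption. For instance, if $\Phi=-d(\cdot,E\setminus O)$ for an open set $O$, the sets $D_r$, $r\leq0$, are the inner parallel sets of $O$. The penalizations of~\cite{CSV} correspond to $r>\sup\Phi$ and $V_t=\int_0^t\rho(X_s)ds$ (a sum in discrete time) with $\rho$ Lipschitz.

Fix an initial distribution $\mu$. Let $S=S_r$ be the set of points of $D_r$ each neighborhood of which is charged by $\mu P^r_t$ for some $t\in I$. If $\mu$ has full support, then $S=D$. The killed process does not leave $S$ (Lemma~\ref{lem:Feller}), so $z_t=\sup_{x\in S}\E_xZ_t$ is submultiplicative. With the convention $\sup\emptyset=0$, we define
\[
\lambda_0=\lambda_0(r)=-\lim_{t\to\infty}\frac1t\log z_t\in[0,+\infty].
\]
Our assumption at level $r$ is the following.
\begin{description}
\item[(A)] (penalized coupling) The rate $\lambda_0$ is finite and there exist $C_A,\gamma>0$ such that, for all $x\in S$, $y\in D$ and $t\in I$,
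\[
\E_{(x,y)}\big[Z_t^X\,d(X_t,Y_t)\big]\leq C_A\,e^{-(\lambda_0+\gamma)t}\,d(x,y).
\]
\end{description}
The condition of~\cite{CSV} has $\E_xZ_t$ in place of $e^{-\lambda_0t}$. When $\lambda_0<\infty$, it implies (A) with any smaller $\gamma$. Note that $\lambda_0$ is finite unless $\E_\mu Z_t$ decays faster than every exponential.

\begin{thm}
\label{thm:main}
For every initial distribution $\mu$, there is a set $\cN_\mu\subset\R$ of Hausdorff dimension zero such that the following holds at every level $r\notin\cN_\mu$ satisfying (A). There exist an integer $j\geq0$ and $\alpha>0$ such that, with $\varrho_0(t)=e^{-\alpha t}$ and $\varrho_j(t)=1/t$ for $j\geq1$:
\begin{description}
\item[\textmd{(i)}] If $I=\R_+$, there are $c>0$ and a quasi-stationary distribution $\nu$ with absorption rate $\lambda_0$ such that, as $t\to\infty$,
\begin{equation}
\label{eq:main}
\E_\mu Z_t=c\,t^je^{-\lambda_0t}\big(1+O(\varrho_j(t))\big)\quad\text{and}\quad
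\cW_d\Big(\frac{\mu P_t}{\mu P_t\1},\nu\Big)=O(\varrho_j(t)).
\end{equation}
\item[\textmd{(ii)}] If $I=\Z_+$, there is $p\geq1$ such that~\eqref{eq:main} holds along each residue class modulo $p$, with a constant $c>0$ and a probability measure $\nu$ on $D$ depending on the class. A convex combination of these $p$ measures is a quasi-stationary distribution with absorption rate $\lambda_0$.
\end{description}
\end{thm}

The levels at which the conclusion holds can be recognized by an explicit condition. For $\eps>0$, let
\[
b_\eps(x)=\1_{|\Phi(x)-r|<\eps}+\P_x(|M_1-r|<\eps).
\]
We write $\|f\|_S=\sup_S|f|$, and we call a nonnegative sequence $(u_n)$ \emph{negligible} if $\limsup_n\frac1n\log u_n<-\lambda_0$.
\begin{description}
\item[(B)] (thin boundary) The sequence $\|P_nb_{e^{-n}}\|_S$ is negligible.
\end{description}
Theorem~\ref{thm:main} is the combination of the next two statements, proved in Sections~\ref{sec:underB} and~\ref{sec:generic}.

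\begin{thm}
\label{thm:underB}
The conclusions of Theorem~\ref{thm:main} hold at every level satisfying (A) and (B).
\end{thm}

\begin{thm}
\label{thm:generic}
For every $\mu$, there is a set $\cN_\mu$ of Hausdorff dimension zero such that (A) implies (B) at every level $r\notin\cN_\mu$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:generic} does not say whether a prescribed level is exceptional. At such a level, (B) has to be checked directly. It holds for instance if $\|P_kb_\eps\|_S=O(\eps^\chi)$ for some integer $k$ and some $\chi>0$, since $\|P_nb_\eps\|_S\leq z_{n-k}\|P_kb_\eps\|_S$.
\end{rem}

We turn to convergence to a limit which does not depend on the starting point. Under hard killing, some points may lead to absorption in bounded time, so we introduce $S_+=\{x\in S:\E_xZ_t>0\text{ for all }t\in I\}$.
\begin{description}
\item[(C)] (an accessible point with maximal survival) There is $o\in S$ such that:
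\begin{description}
\item[\textmd{(C1)}] for all $x\in S_+$ and every open set $U\ni o$, we have $P_t\1_U(x)>0$ for some $t$ if $I=\R_+$, and for all large $t$ if $I=\Z_+$;
\item[\textmd{(C2)}] there is a constant $C$ such that $z_t\leq C\,\E_oZ_t$ for all $t\in I$.
\end{description}
\end{description}
This is a topological version of the criterion of~\cite{CV16}, in which access to the neighborhoods of one point replaces the Doeblin condition.

\begin{thm}
\label{thm:uniform}
Assume (A). The following properties are equivalent.
\begin{description}
\item[\textmd{(i)}] Conditions (B) and (C) hold.
\item[\textmd{(ii)}] There exist a quasi-stationary distribution $\nu_{QS}$ on $S$ with absorption rate $\lambda_0$, a bounded function $\eta$ on $S$ which is positive on $S_+$, and $C,\alpha>0$ such that $\nu_{QS}(b_\eps)\leq C\eps^\alpha$ for all $\eps>0$ and, for all $t\in I$ and all Lipschitz $f$,
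\begin{equation}
\label{eq:uniform}
\big\|e^{\lambda_0t}P_tf-\nu_{QS}(f)\,\eta\big\|_S\leq Ce^{-\alpha t}\|f\|_\BL.
\end{equation}
\end{description}
They hold in particular if (B) holds and (C1) holds for every $o\in S$. They imply that $\eta$ is lower semicontinuous, that $\nu_{QS}$ is the only quasi-stationary distribution on $S$ charging $S_+$, and that, for some constant $C'$ and all probability measures $m$ on $S$ charging $S_+$,
\begin{equation}
\label{eq:uniformW}
\cW_d\Big(\frac{mP_t}{mP_t\1},\nu_{QS}\Big)\leq\frac{C'e^{-\alpha t}}{m(\eta)},\quad\forall t\in I.
\end{equation}
\end{thm}

Finally, the results of~\cite{CSV} on the $Q$-process and on quasi-ergodicity extend to hard killing. For $t>0$, let $\mu^x_t$ be the average over $s\in I\cap[0,t)$ of the probability measures $\E_x[Z_t\delta_{X_s}]/\E_xZ_t$.

\begin{thm}
\label{thm:Q}
Assume (A), (B) and (C), and let $\nu_Q=\eta\,\nu_{QS}$. For $x\in S_+$, let $\Q_x$ be the law with density $e^{\lambda_0s}Z_s\eta(X_s)/\eta(x)$ with respect to $\P_x$ on each $\mathcal F_s$. There are $C,\alpha>0$ such that, for all $x\in S_+$, all $s\leq t$ in $I$ with $t>0$ and all $\Gamma\in\mathcal F_s$,
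\begin{gather*}
\Big|\frac{\E_x[\1_\Gamma Z_t]}{\E_xZ_t}-\Q_x(\Gamma)\Big|\leq\frac{Ce^{-\alpha(t-s)}}{\eta(x)},\\
\cW_d\big(\Q_x(X_s\in\cdot),\nu_Q\big)\leq\frac{Ce^{-\alpha s}}{\eta(x)},\qquad
\cW_d(\mu^x_t,\nu_Q)\leq\frac{C}{t\,\eta(x)}.
\end{gather*}
\end{thm}

The last two theorems are proved in Section~\ref{sec:other}. In the proofs, the value of $C$ may change from line to line.

\subsection{Proof of Theorem~\ref{thm:main} under the additional Condition (B)}
\label{sec:underB}

We state four lemmas, prove them, and then deduce Theorem~\ref{thm:underB}. The first lemma only uses the standing assumption.

\begin{lem}
\label{lem:Feller}
(i) The functions $b_\eps$ are lower semicontinuous, and so is $P_tf$ for all bounded lower semicontinuous $f\geq0$. If $f$ is bounded and continuous, $P_1f$ is continuous at every $x$ such that $\P_x(M_1=r)=0$.

(ii) The measures $\mu P_t$ and $\delta_xP_t$, $x\in S$, are carried by $S$. Moreover $\overline S\setminus S\subset\{\Phi=r\}$.
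\end{lem}

In the rest of this subsection we assume (A) and (B), and we regard $P_t$ as a kernel on $S$. For $x,y\in S$ and $g:S^2\to\R_+$ Borel, let
\[
\bar Pg(x,y)=\E_{(x,y)}\big[(Z_1^X\wedge Z_1^Y)\,g(X_1,Y_1)\big]\quad\text{and}\quad h(x,y)=\E_{(x,y)}|Z_1^X-Z_1^Y|.
\]
Set $\eps_k=e^{-\gamma k/2}$ and, for $k,n\in\Z_+$,
\[
\Theta_{k,n}(g)=\sup_{x,\pi}\int_SP_k(x,dy)\,(\bar P^ng)(y,\pi(y)),
\]
where the supremum runs over $x\in S$ and over Borel maps $\pi:S\to S$ such that $d(y,\pi(y))\leq\eps_k$ for all $y$. In words, we run the killed process for a time $k$, create a second copy nearby, and run the pair for a time $n$.

\begin{lem}
\label{lem:Theta}
There exist $\kappa\in(0,e^{-\lambda_0})$, $C>0$ and nonempty finite sets $\Xi_k\subset S$ such that, with $O_k=\{x\in S:d(x,\Xi_k)>\eps_k\}$, for all $k,n\in\Z_+$,
\[
\Theta_{k,n}(d)+\Theta_{k,n}(h)\leq C\kappa^{k+n}\quad\text{and}\quad\|P_k\1_{O_k}\|_S\leq C\kappa^k.
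\]
\end{lem}

For $f:S\to\mathbb C$ bounded and Borel, let $\mathsf Df(x,y)=|f(x)-f(y)|$ and
\[
[f]=\sup_{k,n\geq0}\kappa^{-k-n}\,\Theta_{k,n}(\mathsf Df),\qquad\|f\|=\|f\|_S+[f].
\]
Let $\cB$ be the set of such $f$ with $\|f\|<\infty$. By Fatou's lemma, $[\,\cdot\,]$ is lower semicontinuous under pointwise convergence, so $\cB$ is a Banach space. It is stable under products and, for real functions, under taking positive parts. By Lemma~\ref{lem:Theta}, $\|f\|\leq C\|f\|_\BL$. We write $T_t=e^{\lambda_0t}P_t$ and $T=T_1$.

\begin{lem}
\label{lem:qc}
The operator $T$ is bounded on $\cB$, with spectral radius $1$ and essential spectral radius at most $e^{\lambda_0}\kappa<1$.
\end{lem}

The last lemma is a form of the classical cyclicity of the peripheral spectrum of positive operators (see~\cite[Chapter V]{Schaefer}). Since $\cB$ need not be a Banach lattice, we give a proof.

\begin{lem}
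\label{lem:cyclic}
Let $K$ be a bounded nonnegative kernel on $S$ and $\sigma$ a finite measure with $\sigma K=\sigma$. Let $\sigma'\neq0$ be a complex measure with $|\sigma'|\leq\sigma$ and $\sigma'K=\zeta\sigma'$, where $|\zeta|=1$. Then, for all $k\geq1$, there is a complex measure $\sigma''\neq0$ with $\sigma''K=\zeta^k\sigma''$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Feller}]
Let $\Delta_i=\Delta_0\circ\vartheta_i$. By~\eqref{eq:standing} and the Markov property,
\begin{equation}
\label{eq:Delta}
\E_{(x,y)}\Delta_i\leq C_S^{i+1}d(x,y),\quad\forall i\in\Z_+.
\end{equation}
Hence the law of $(X_t,M_t,V_t)$ under $\P_x$ is weakly continuous in $x$, and (i) follows from the portmanteau theorem.

Let $U$ be the union of the open sets which are null for all the measures $\mu P_t$. By separability, $U$ is itself null for these measures, and $S=D\setminus U$. This gives the claims on $\mu P_t$ and $\overline S$. The set $\{P_t\1_U>0\}$ is open by (i), and it is null for every $\mu P_s$ since $\mu P_{s+t}(U)=0$. It is therefore contained in $U$, so $P_t\1_U=0$ on $S$.
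\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Theta}]
For $g\geq0$ on $E^2$, the Markov property gives $\bar P^ng(x,y)\leq\E_{(x,y)}[Z_n^Xg(X_n,Y_n)]$. Since $z_k\leq Ce^{-(\lambda_0-\gamma/4)k}$, Condition (A) yields
\begin{equation}
\label{eq:Thetad}
\Theta_{k,n}(d)\leq C_A\,z_k\,\eps_k\,e^{-(\lambda_0+\gamma)n}\leq Ce^{-(\lambda_0+\gamma/4)(k+n)}.
\end{equation}

Let $\eps\leq1$. If $|M_1(X)-r|\geq\eps$ and $\Delta_0<\eps$, then $M_1(X)$ and $M_1(Y)$ are on the same side of $r$, so $|Z_1^X-Z_1^Y|\leq\Delta_0$. By Markov's inequality, $h(x,y)\leq b_\eps(x)+2C_S\,d(x,y)/\eps$, and hence
\[
\Theta_{k,n}(h)\leq\|P_{k+n}b_\eps\|_S+2C_S\,\Theta_{k,n}(d)/\eps.
\]
Take $\eps=e^{-c(k+n)}$ with $c=1\wedge(\gamma/8)$. By~\eqref{eq:Thetad}, the second term is bounded by a negligible sequence in $k+n$. So is the first one by (B), because
\[
\|P_lb_{e^{-cl}}\|_S\leq z_{l-\lfloor cl\rfloor}\,\big\|P_{\lfloor cl\rfloor}b_{e^{-\lfloor cl\rfloor}}\big\|_S,\quad\forall l\in\Z_+.
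\]

To construct $\Xi_k$, fix $y\in D$. By separability, there are finitely many balls $B(w_i,\eps_k/4)$ whose union contains $X_k$ with $\P_y$-probability at least $1-e^{-(\lambda_0+1)k}$. Let $\Xi_k$ be a nonempty finite subset of $S$ containing a point of each ball $B(w_i,\eps_k/2)$ which meets $S$. If $X_k\in O_k$, then either $Y_k$ is outside this union or $d(X_k,Y_k)\geq\eps_k/4$. Using (A) under $\P_{(x,y)}$, we get for all $x\in S$
\[
P_k\1_{O_k}(x)\leq e^{-(\lambda_0+1)k}+4C_Ae^{-(\lambda_0+\gamma/2)k}.
\]
Any $\kappa<e^{-\lambda_0}$ close enough to $e^{-\lambda_0}$ is now suitable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:qc}]
Separating the common part $Z_1^X\wedge Z_1^Y$ of the two weights, we obtain $\mathsf D(P_1f)\leq\bar P(\mathsf Df)+\|f\|_S\,h$. Since $\Theta_{k,n}(\bar Pg)=\Theta_{k,n+1}(g)$, Lemma~\ref{lem:Theta} gives $[P_1f]\leq\kappa[f]+C\|f\|_S$. By induction,
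\begin{equation}
\label{eq:LY}
[P_nf]\leq\kappa^n[f]+C\sum_{k<n}\kappa^{n-1-k}\|P_kf\|_S.
\end{equation}
As $\|P_kf\|_S\leq z_k\|f\|_S$, with equality for $f=\1$, the operator $P_1$ is bounded on $\cB$ and has spectral radius $e^{-\lambda_0}$.

Let $\pi(y)=y$ for $y\in O_k$, and otherwise let $\pi(y)$ be the first point of $\Xi_k$ within distance $\eps_k$ of $y$. Then $|f(y)|\leq\mathsf Df(y,\pi(y))+\|f\|_S\1_{O_k}(y)+\max_{\Xi_k}|f|$, so that
\[
\|P_kf\|_S\leq C\kappa^k\|f\|+\max_{\Xi_k}|f|.
\]
Inserting this in~\eqref{eq:LY}, we find constants $C_n$ such that
\[
\|P_nf\|\leq C(n+1)\kappa^n\|f\|+C_n\max_{\Xi_0\cup\dots\cup\Xi_n}|f|.
\]
The last term involves finitely many values of $f$. Hence the image under $P_n$ of the unit ball of $\cB$ is covered by finitely many balls of radius $3C(n+1)\kappa^n$. We conclude as in~\cite{Hennion} by Nussbaum's formula~\cite{Nussbaum}: the essential spectral radius of a bounded operator $L$ is $\lim_nR_n^{1/n}$, where $R_n$ is the infimum of the radii of finite covers by balls of the image of the unit ball under $L^n$.
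\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cyclic}]
We may assume that $\sigma(S)=1$. Since $\sigma K=\sigma$, there is a Markov kernel $K^*$ with $\sigma(dx)K(x,dy)=\sigma(dy)K^*(y,dx)$. Then $\sigma K^*\ll\sigma$, and $(\phi\sigma)K=(K^*\phi)\sigma$ for bounded $\phi$. Write $\sigma'=\phi\sigma$ with $|\phi|\leq1$, so that $K^*\phi=\zeta\phi$ $\sigma$-a.e.

Let $X^*$ be the chain with kernel $K^*$ started from $\sigma$. The bounded martingale $\zeta^{-n}\phi(X_n^*)$ converges to a variable $W$, which is not a.s.\ zero since $\sigma'\neq0$. Set $W=0$ where the limit does not exist. Then $W\circ\vartheta_1=\zeta W$, so $\phi_k(y)=\E^*_y[W^k]$ satisfies $K^*\phi_k=\zeta^k\phi_k$. The martingale $\zeta^{-kn}\phi_k(X_n^*)$ converges to $W^k$, and the law of $X_n^*$ is absolutely continuous with respect to $\sigma$. Hence $\sigma''=\phi_k\sigma$ is not zero.
\end{proof}

By Lemma~\ref{lem:qc}, the spectrum of $T$ meets the unit circle in a nonempty finite set $\Sigma$ of eigenvalues of finite algebraic multiplicity. There are $\alpha>0$, $j_*\in\Z_+$ and operators $\Pi_{\zeta,j}$ of finite rank such that, in operator norm on $\cB$,
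\begin{equation}
\label{eq:expansion}
T^n=\sum_{\zeta\in\Sigma}\sum_{j=0}^{j_*}n^j\zeta^n\,\Pi_{\zeta,j}+O(e^{-\alpha n}),
\end{equation}
and $\Pi_{\zeta,j_*}\neq0$ for some $\zeta$. We shall use several times that a finite sum $\sum_\zeta c_\zeta\zeta^n$ over distinct unimodular $\zeta$ tends to $0$ only if all the $c_\zeta$ vanish.

Let $p\geq1$ be a common multiple of the orders of the roots of unity contained in $\Sigma$. Set $I_p=p\Z_+$ in discrete time and $I_p=\R_+$ in continuous time. The next result identifies the leading term of~\eqref{eq:expansion}, seen from any initial measure.

\begin{prop}
\label{prop:leading}
Let $m$ be a finite measure on $S$ and let $j\in\{0,\dots,j_*\}$ be such that $mT_t\1=O(t^j)$. There is a finite measure $\nu$ on $S$, possibly zero, such that $\nu T_t=\nu$ for all $t\in I_p$, $\nu(b_\eps)=O(\eps^\chi)$ for some $\chi>0$, and
\begin{equation}
\label{eq:leading}
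\big|t^{-j}\,mT_tf-\nu T_tf\big|\leq C\,m(S)\,\|f\|_\BL\,\varrho_j(t)
\end{equation}
for all $t\geq1$ in $I$ and all Lipschitz $f$. The constant $C$ does not depend on $m$.
\end{prop}

\begin{proof}
\noindent\emph{Step 1. Limit points do not charge the boundary.}

\noindent Let $m_n=n^{-j}mT^n$. For $g\geq0$ bounded and $k$ fixed, the assumption on $m$ gives
\begin{equation}
\label{eq:limsup}
\limsup_nm_n(g)\leq C_m\|T^kg\|_S,
\end{equation}
where $C_m$ only depends on $m$. With $g=\1_{O_k}$, the right-hand side tends to $0$ as $k\to\infty$. Thus, for each $\eps>0$, there is a finite union of balls of radius $\eps$ whose complement has measure at most $\eps$ for every $m_n$. As $E$ is complete, $(m_n)$ is tight in $E$.

Let $\nu'$ be the weak limit of a subsequence $(m_{n_i})$. By~\eqref{eq:limsup}, (B) and the lower semicontinuity of $b_\eps$, the sequence $\nu'(b_{e^{-k}})$ decays exponentially. That is, $\nu'(b_\eps)=O(\eps^\chi)$ for some $\chi>0$. In particular $\nu'(\Phi=r)=0$, and $\P_x(M_1=r)=0$ for $\nu'$-almost all $x$. By Lemma~\ref{lem:Feller}, $\nu'$ is carried by $S$ and $m_{n_i+1}$ converges weakly to $\nu'T$.

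\medskip\noindent\emph{Step 2. Integer times.}

\noindent Since $mT^nf=O(n^j)$ for all $f\in\cB$, we have $m\Pi_{\zeta,i}=0$ for $i>j$. So~\eqref{eq:expansion} gives
\begin{equation}
\label{eq:integer}
\Big|m_n(f)-\sum_{\zeta\in\Sigma}\zeta^n\,m(\Pi_{\zeta,j}f)\Big|\leq C\,m(S)\,\|f\|_\BL\,\varrho_j(n).
\end{equation}
Choose $n_i\to\infty$ such that $\zeta^{n_i}\to1$ for all $\zeta\in\Sigma$ and such that $m_{n_i}$ has a weak limit $\nu$. By Step 1, for all Lipschitz $f$,
\[
\nu T^kf=\sum_{\zeta\in\Sigma}\zeta^k\,m(\Pi_{\zeta,j}f),\quad\forall k\in\Z_+.
\]
In particular $\nu(S)\leq Cm(S)$, and~\eqref{eq:integer} is~\eqref{eq:leading} at integer times. Inverting a Vandermonde matrix, we find complex measures $\sigma_\zeta$ on $S$ such that $\nu T^k=\sum_\zeta\zeta^k\sigma_\zeta$ for all $k$. Put $\sigma_1=0$ if $1\notin\Sigma$. Then $\sigma_\zeta=\lim_N\frac1N\sum_{k<N}\zeta^{-k}\nu T^k$ in total variation, so $\sigma_\zeta T=\zeta\sigma_\zeta$ and $|\sigma_\zeta|\leq\sigma_1$.

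A nonzero complex measure on $S$ defines a nonzero element of $\cB^*$, since $\cB$ contains the Lipschitz functions. If $\sigma_\zeta\neq0$, Lemma~\ref{lem:cyclic} therefore shows that all the powers of $\zeta$ belong to the finite set $\Sigma$. Hence $\zeta^p=1$, and $\nu T^p=\nu$. This ends the proof in discrete time.

\medskip\noindent\emph{Step 3. Continuous time.}

\noindent The space $G$ of complex measures on $S$ invariant under $T_p$ has finite dimension by Lemma~\ref{lem:qc}. We claim that every nonnegative $\sigma\in G$ is invariant under all the $T_t$. Let $N>\dim G$ be prime and $K=T_{p/N}$. For $\zeta^N=1$, the measures $\sigma_\zeta=\frac1N\sum_{k<N}\zeta^{-k}\sigma K^k$ have sum $\sigma$ and satisfy $\sigma_\zeta K=\zeta\sigma_\zeta$ and $|\sigma_\zeta|\leq\sigma_1$. If $\sigma_\zeta\neq0$ for some $\zeta\neq1$, Lemma~\ref{lem:cyclic} gives an eigenmeasure of $K$ for each $N$-th root of unity. These are $N$ linearly independent elements of $G$, which is impossible. So $\sigma T_t=\sigma$ for all $t=kp/N$, with $k\in\Z_+$ and $N$ a large prime. These times are dense and $t\mapsto Z_tf(X_t)$ is right-continuous for continuous $f$, which proves the claim.

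For $s\in[0,p]$, Step 2 applied to $mT_s$ shows that $(pn)^{-j}mT_{s+pn}$ converges to a nonnegative $\nu_s\in G$, with an error bound which is uniform in $s$. If $s\leq s'$ and $f\geq0$ is Lipschitz, then $T_{s'-s}f$ is lower semicontinuous, so
\[
\nu_{s'}(f)\geq\nu_s(T_{s'-s}f)=\nu_s(f).
\]
Since $\nu_p=\nu_0=\nu$, all the $\nu_s$ are equal to $\nu$. Writing $t=s+pn$ gives~\eqref{eq:leading}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:underB}]
By~\eqref{eq:expansion}, Proposition~\ref{prop:leading} applies to $m=\delta_x$ and $j=j_*$, for any $x\in S$. Call $\nu^x$ the resulting measure and set $\eta(x)=\nu^x(S)$. Then
\begin{equation}
\label{eq:eta}
\eta=\lim_{t\to\infty,\ t\in I_p}t^{-j_*}T_t\1\quad\text{uniformly on }S.
\end{equation}
So $\eta$ is bounded and lower semicontinuous, and $T_t\eta=\eta$ for $t\in I_p$. It is not identically zero. Otherwise $\|T^nf\|_S=o(n^{j_*})$ for all $f\in\cB$, and all the $\Pi_{\zeta,j_*}$ would vanish.

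Thus $\{\eta>0\}$ is a nonempty open subset of $S$. By the definition of $S$, we have $\mu T_s\eta>0$ for some $s\in I$. For all $t\in I_p$,
\[
\mu T_{s+t}\1\geq\frac{\mu T_{s+t}\eta}{\|\eta\|_S}=\frac{\mu T_s\eta}{\|\eta\|_S},
\]
so $\mu T_t\1$ does not tend to $0$. Let $j\leq j_*$ be the smallest nonnegative integer such that $\mu T_t\1=O(t^j)$, and apply Proposition~\ref{prop:leading} to $m=\mu P_0$. The measure $\nu$ is not zero, since~\eqref{eq:leading} would otherwise give $\mu T_t\1=O(t^j\varrho_j(t))$. The measure $\nu T_t$ is constant in continuous time and $p$-periodic in discrete time, so it never vanishes. Now~\eqref{eq:main} follows from~\eqref{eq:leading}, with constant $\nu T_t\1$ and limit $\nu T_t/\nu T_t\1$. In discrete time, $\sum_{k<p}\nu T^k$ is $T$-invariant, and its normalization is quasi-stationary.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}: (A) implies (B) at most levels}
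\label{sec:generic}

A fixed sequence of measures on $\R$ can concentrate at exponentially small scales only near a small set of points.

\begin{lem}
\label{lem:BC}
Let $m_{\iota,n}$ be finite measures on $\R$, where $n\geq1$ and $\iota$ runs over a countable set. There is a set $\cN$ of Hausdorff dimension zero with the following property. For each $r\notin\cN$ there is $\chi>0$ such that, for all $\iota$ and all rational $c>0$,
\[
m_{\iota,n}\big([r-e^{-cn},r+e^{-cn}]\big)\leq e^{-\chi cn}\,m_{\iota,n}(\R)\quad\text{for all large }n.
\]
\end{lem}

\begin{proof}
Fix $\chi$, $\iota$ and $c$. Among the points $r$ at which the inequality fails at rank $n$, choose a maximal family whose intervals are disjoint. It has at most $e^{\chi cn}$ elements, so the set of such $r$ is covered by at most $e^{\chi cn}$ intervals of length $4e^{-cn}$. Since $\sum_ne^{\chi cn}e^{-\chi'cn}<\infty$ for $\chi'>\chi$, the set of $r$ at which the inequality fails infinitely often has dimension at most $\chi$. The same is true of the union $\cN(\chi)$ of these sets over $\iota$ and $c$. Take $\cN=\bigcap_{\chi>0}\cN(\chi)$.
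\end{proof}

The measures appearing in (B) depend on the level $r$ and on the starting point $x$, so they do not form a countable family. We shall replace $r$ by a rational level $q>r$, and $x$ by a point of a countable set. Both replacements cost an arbitrarily small exponential factor. This is affordable because $\chi$ does not depend on $\iota$.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
\noindent\emph{Step 1. The exceptional set.}

\noindent Let $E_0$ be a countable dense subset of $E$. Let $\iota=(y,q,\delta,\beta)$, where $y\in E_0$ and $q\in\R$, $\delta>0$, $\beta\in(0,1)$ are rational. With $k=\lceil\beta n\rceil$ and $d(\cdot,\emptyset)=\infty$, define
\[
W_n=(Z^q_{n-k}\circ\vartheta_k)\prod_{i=k}^n\1_{d(X_i,S_q)<\delta}\quad\text{and}\quad
m_{\iota,n}=\E_y\big[W_n\,(\delta_{\Phi(X_n)}+\delta_{M_1\circ\vartheta_n})\big].
\]
Both $S_r$ and $Z_t^r$ increase with $r$, so $r\mapsto e^{-\lambda_0(r)}$ is nondecreasing. Let $\cN_\mu$ be the union of its countable set of discontinuities and of the set given by Lemma~\ref{lem:BC}. It has Hausdorff dimension zero.

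Fix $r\notin\cN_\mu$ satisfying (A), write $\lambda_0=\lambda_0(r)$, and let $\chi$ be given by Lemma~\ref{lem:BC}. Choose a rational $c>0$ with $2c<\gamma\wedge1$. Then choose $\eps>0$ and a rational $\beta\in(0,1)$ so small that
\begin{equation}
\label{eq:choice}
\chi c+(\lambda_0-\eps)(1-\beta)>\lambda_0.
\end{equation}
Fix also $y\in E_0\cap D_r$. It remains to choose $q$ and $\delta$.

\medskip\noindent\emph{Step 2. The mass of $m_{\iota,n}$.}

\noindent By continuity at $r$, there are rationals $q'>q>r$ with $\lambda_0(q')>\lambda_0-\eps$. Choose an integer $\ell\geq1$ such that $\sup_{x\in S_{q'}}\E_xZ^{q'}_\ell<e^{-(\lambda_0-\eps)\ell}$. For any pair of paths,
\[
Z^q_\ell(Y)\leq Z^{q'}_\ell(X)+\Big(1+\frac1{q'-q}\Big)\sum_{i<\ell}\Delta_i.
\]
Indeed, this is clear if the sum is at least $1\wedge(q'-q)$. Otherwise $M_\ell(Y)<q$ implies $M_\ell(X)<q'$, and $|V_\ell(X)-V_\ell(Y)|$ is at most the sum. By~\eqref{eq:Delta} and $S_q\subset S_{q'}$, there is therefore a rational $\delta>0$ such that $\E_wZ_\ell^q\leq e^{-(\lambda_0-\eps)\ell}$ whenever $d(w,S_q)<\delta$. This fixes $\iota$. The Markov property at times $k,k+\ell,k+2\ell,\dots$ gives
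\begin{equation}
\label{eq:mass}
m_{\iota,n}(\R)=2\,\E_yW_n\leq Ce^{-(\lambda_0-\eps)(1-\beta)n}.
\end{equation}

\medskip\noindent\emph{Step 3. Comparison with an arbitrary starting point.}

\noindent From now on $Z$, $P$ and $S$ refer to the level $r$. Let $x\in S$. For $i\leq n$, the Markov property at time $i+1$ (if $i<n$) and at time $i$, together with~\eqref{eq:standing} and (A), gives
\[
\E_{(x,y)}[Z_n^X\Delta_i]\leq z_{n-i-1}\,\E_{(x,y)}[Z_i^X\Delta_i]\leq C_SC_A\,z_{n-i-1}\,e^{-(\lambda_0+\gamma)i},
\]
where $z_{-1}=1$. Let $\Gamma_n$ be the event that $\Delta_i\leq e^{-2ci}$ for all $k\leq i\leq n$. By Markov's inequality, for every $\eps'>0$,
\begin{equation}
\label{eq:bad}
\sup_{x\in S}\E_{(x,y)}\big[Z_n^X\1_{\Gamma_n^c}\big]\leq C_{\eps'}\,e^{-(\lambda_0-\eps')n}\sum_{i\geq\beta n}e^{-(\gamma-2c)i}.
\end{equation}
Taking $\eps'<(\gamma-2c)\beta$, we see that this sequence is negligible.

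Let $n$ be so large that $\sum_{i\geq k}e^{-2ci}<\delta\wedge(q-r)\wedge\log2$ and $e^{-n}+e^{-2cn}\leq e^{-cn}$. Almost surely on $\Gamma_n\cap\{Z_n^X>0\}$, we have $X_i\in S\subset S_q$ for $i\leq n$, so $d(Y_i,S_q)<\delta$ for $k\leq i\leq n$. On the same event, the supremum of $\Phi(Y)$ over $[k,n]$ is less than $q$, and the increments of $V(X)$ and $V(Y)$ over $[k,n]$ differ by at most $\log2$. Hence $Z_n^X\leq2W_n(Y)$ on $\Gamma_n$. Moreover, on $\Gamma_n$, the variables $\Phi(X_n)$ and $M_1\circ\vartheta_n$ change by at most $e^{-2cn}$ when $X$ is replaced by $Y$. Therefore
\[
P_nb_{e^{-n}}(x)\leq2\,m_{\iota,n}\big([r-e^{-cn},r+e^{-cn}]\big)+2\,\E_{(x,y)}\big[Z_n^X\1_{\Gamma_n^c}\big].
\]
The first term does not depend on $x$, and it is negligible by Lemma~\ref{lem:BC},~\eqref{eq:mass} and~\eqref{eq:choice}. With~\eqref{eq:bad}, this proves (B).
\end{proof}

\subsection{Proof of the remaining theorems}
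\label{sec:other}

We keep the notation of Section~\ref{sec:underB}. The following lemma says that the discontinuities of a function of $\cB$ become invisible in large time.

\begin{lem}
\label{lem:envelope}
Assume (A) and (B). Let $g\in\cB$ be real and let $g_*\leq g$ be its lower semicontinuous envelope on $S$. Then $\|T^n(g-g_*)\|_S\to0$. In particular, if $g\geq0$ and $T^pg=g$, then $g$ is lower semicontinuous.
\end{lem}

\begin{proof}
Choose points $y_i\in S$ such that the pairs $(y_i,g(y_i))$ are dense in the graph of $g$. Given $n$ and $\delta>0$, let $\pi(x)$ be the first $y_i$ with $d(x,y_i)<\eps_n$ and $g(y_i)<g_*(x)+\delta$. This map is Borel and $g(x)-g_*(x)\leq\mathsf Dg(x,\pi(x))+\delta$. Letting $\delta\to0$, we get $\|P_n(g-g_*)\|_S\leq\kappa^n[g]$, which is the first claim. In the second case, $g$ is the uniform limit of the functions $T^{pn}g_*$. These are lower semicontinuous by Lemma~\ref{lem:Feller}, since $g_*$ is an increasing limit of nonnegative Lipschitz functions.
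\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:uniform}}

Assume (B) and (C), and let $\nu^x$ and $\eta$ be as in~\eqref{eq:eta}. Since $\eta\neq0$, (C2) gives $\eta(o)>0$. This is the only use of (C2). If (C1) holds for every $o\in S$, we simply choose $o$ with $\eta(o)>0$.

\medskip\noindent\emph{Step 1. There is no polynomial factor.}

\noindent Condition (C1) has the following consequence.
\begin{quote}
$(\ast)$ If $u\geq0$ is lower semicontinuous on $S$, $T_tu=u$ for all $t\in I_p$ and $u(o)>0$, then $u>0$ on $S_+$.
\end{quote}
In particular $\eta>0$ on $S_+$. For $x\in S\setminus S_+$, Proposition~\ref{prop:leading} applies to $\delta_x$ with $j=0$ and a zero limit. Hence $T^{pn}\1\to0$ uniformly on $S\setminus S_+$. Since $\nu^oT^{pn}\1=\eta(o)>0$, the measure $\nu^o$ charges $S_+$. By~\eqref{eq:eta},
\[
0<\nu^o(\eta)=\lim_n\,(pn)^{-j_*}\eta(o).
\]
So $j_*=0$, and the powers of $T$ are bounded on $\cB$.

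\medskip\noindent\emph{Step 2. The limit does not depend on the starting point.}

\noindent Let $f$ be real and Lipschitz, and let $g(x)=\nu^x(f)$. Then $g$ is the uniform limit of $T_tf$ along $I_p$. Hence $g\in\cB$, $g=0$ outside $S_+$, $T_tg=g$ for $t\in I_p$, and $\nu^x(g)=\nu^x(f)=g(x)$. We claim that $g(o)>0$ implies $g\geq0$.

Since $T_tg^+\geq g^+$ for $t\in I_p$, the functions $T_tg^+$ increase along $I_p$ to a function $u\in\cB$ such that $T_tu=u$ for $t\in I_p$. If $g(o)>0$, Lemma~\ref{lem:envelope} and $(\ast)$ show that $u>0$ on $S_+$. For each $x$, we have $u\geq g^+$ and $\nu^x(u)=\nu^x(g^+)$, so $u=g^+$ $\nu^x$-a.e. Thus $g>0$ $\nu^x$-a.e.\ on $S_+$, and $g(x)=\nu^x(g)\geq0$, as claimed.

Set $\nu_{QS}=\nu^o/\eta(o)$. Applying the claim to $\eps\pm(f-\nu_{QS}(f))$ and letting $\eps\downarrow0$, we obtain $\nu^x=\eta(x)\nu_{QS}$ for all $x\in S$. In continuous time, (ii) now follows from Proposition~\ref{prop:leading}. In discrete time, $T^{pn+1}f(o)$ converges to $\eta(o)\,\nu_{QS}Tf$ by~\eqref{eq:leading}. It also converges to $T\eta(o)\,\nu_{QS}(f)$, because $T^{pn}f\to\nu_{QS}(f)\eta$ uniformly. So $\nu_{QS}T=c\,\nu_{QS}$ with $c\geq0$ and $c^p=1$. Hence $c=1$, and (ii) follows again.

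\medskip\noindent\emph{Step 3. Consequences of (ii), and the converse.}

\noindent Assume (ii). Then $\eta$ is the uniform limit of $T_t\1$, so it is lower semicontinuous, $T_t\eta=\eta$ and $\nu_{QS}(\eta)=1$. In particular
\begin{equation}
\label{eq:twosided}
\eta/\|\eta\|_S\leq T_t\1\leq C\quad\text{on }S.
\end{equation}
Applying~\eqref{eq:uniform} to $f-\nu_{QS}(f)$ and dividing by $mT_t\1$ gives~\eqref{eq:uniformW}, and uniqueness follows.

Choose $o\in S$ in the support of $\nu_{QS}$ with $\eta(o)>0$. Then~\eqref{eq:uniform} gives (C1) and~\eqref{eq:twosided} gives (C2). Finally, let $\eps\leq1$. Replacing the indicator functions in $b_\eps$ by piecewise linear functions and using~\eqref{eq:standing}, we find $f_\eps$ with $b_\eps\leq f_\eps\leq b_{2\eps}$ and $\|f_\eps\|_\BL\leq C/\eps$. Hence $\|T^nb_\eps\|_S\leq C\eps^\alpha+Ce^{-\alpha n}/\eps$. The choice $\eps=e^{-(\alpha\wedge1)n/2}\geq e^{-n}$ gives (B). \qed

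\subsubsection{Proof of Theorem~\ref{thm:Q}}

The densities defining $\Q_x$ form a martingale because $T_t\eta=\eta$. On $\mathcal F_s$, the measures with densities $e^{\lambda_0s}Z_sT_{t-s}\1(X_s)$ and $e^{\lambda_0s}Z_s\eta(X_s)$ with respect to $\P_x$ differ by at most $Ce^{-\alpha(t-s)}$ in total variation, by~\eqref{eq:uniform} and~\eqref{eq:twosided}. The second one has mass $\eta(x)$. Normalizing them gives the first inequality.

Next we extend~\eqref{eq:uniform} to real $g\in\cB$. Lemma~\ref{lem:envelope} and the invariance of $\nu_{QS}$ give $\nu_{QS}(g_*)=\nu_{QS}(g)$. As $\delta_xT^n$ converges weakly to $\eta(x)\nu_{QS}$,
\[
\liminf_nT^ng(x)\geq\liminf_nT^ng_*(x)\geq\eta(x)\,\nu_{QS}(g).
\]
The same holds for $-g$, so $T^ng\to\nu_{QS}(g)\eta$ pointwise. Comparing with~\eqref{eq:expansion}, where $j_*=0$, and applying $T_{s-\lfloor s\rfloor}$, we get $\|T_sg-\nu_{QS}(g)\eta\|_S\leq Ce^{-\alpha s}\|g\|$ for all $s\in I$. Since $\eta\in\cB$, we have $\|\eta f\|\leq C\|f\|_\BL$. The second inequality follows because the $\Q_x$-expectation of $f(X_s)$ is $T_s(\eta f)(x)/\eta(x)$. The third one is obtained by averaging the first two over $s$. \qed

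\section{Applications}
\label{sec:applications}

\subsection{Contracting couplings and iterated random functions}
\label{sec:contracting}

Condition (A) can often be checked without any information on the domain. The next statement adapts the arguments of~\cite[Section 3]{CSV}.

\begin{prop}
\label{prop:A}
Assume that $\lambda_0<\infty$. Then (A) holds if one of the following bounds holds for all $x,y\in D$ and $t\in I$:
\begin{align}
\E_{(x,y)}\big[d(X_t,Y_t)\,\big|\,X\big]&\leq Ce^{-\gamma t}d(x,y)\ \text{ a.s.},&&\text{for some }\gamma>0,\label{eq:quenched}\\
\E_{(x,y)}\big[d(X_t,Y_t)^a\big]&\leq Ce^{-\gamma t}d(x,y)^a,&&\text{for some }a\geq1\text{ and }\gamma>\lambda_0.\label{eq:moment}
\end{align}
\end{prop}

\begin{proof}
In the first case, $\E_{(x,y)}[Z_t^Xd(X_t,Y_t)]\leq Cz_te^{-\gamma t}d(x,y)$ for $x\in S$. In the second case, H\"older's inequality and $Z_t\leq1$ give the bound $Cz_t^{1-1/a}e^{-\gamma t/a}d(x,y)$. We conclude with $z_t=e^{-\lambda_0t+o(t)}$.
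\end{proof}

On a compact space, the condition $\lambda_0<\infty$ can also be removed. No assumption on the killed process is then left.

\begin{thm}
\label{thm:dichotomy}
Assume that $E$ is compact, that~\eqref{eq:quenched} holds for all $x,y\in E$, and that
\begin{equation}
\label{eq:as}
d(X_t,Y_t)\leq Ce^{-\gamma t}d(x,y)\quad\text{for all }t\in I,\ \P_{(x,y)}\text{-a.s., whenever }d(x,y)<1.
\end{equation}
Then, for every $\mu$ and all $r$ outside a set of Hausdorff dimension zero depending on $\mu$, either $\E_\mu Z_t=0$ for some $t$, or the conclusions of Theorem~\ref{thm:main} hold.
\end{thm}

\begin{proof}
Let $r_c$ be the infimum of the levels $r$ such that $\E_\mu Z_t^r>0$ for all $t$. We add $r_c$ to $\cN_\mu$. By Proposition~\ref{prop:A}, it is enough to prove that $\lambda_0(q)<\infty$ for $q>r_c$.

Choose $r\in(r_c,q)$, then $\delta\in(0,1)$ with $C\delta<q-r$, and an integer $\ell$ with $Ce^{-\gamma\ell}\leq1/4$. By compactness, there is $N$ such that two of the points $X_0,X_\ell,\dots,X_{N\ell}$ are always within distance $\delta/2$. Since $\E_\mu Z^r_{N\ell}>0$, the Markov property provides $x\in S_r$ and $t\geq\ell$ such that the event $\{M_t<r,\ d(X_t,x)\leq\delta/2\}$ has positive $\P_x$-probability. If $d(x,y)\leq\delta$, then~\eqref{eq:as} gives $M_t(Y)<q$ and $d(Y_t,x)<\delta$ on this event. So the lower semicontinuous function $P_t^q\1_{B(x,\delta)}$ is positive on the compact set $\{d(\cdot,x)\leq\delta\}$, and is bounded below there by some $c>0$. Therefore $\E_xZ^q_{nt}\geq c^n$ for all $n$.
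\end{proof}

\begin{exa}[Iterated random contractions]
Let $X_{n+1}=f_{\theta_{n+1}}(X_n)$ on a compact metric space, with $(\theta_n)$ i.i.d.\ and all the $f_\theta$ Lipschitz with a common constant $a<1$. Take $V=0$ and drive the two copies by the same sequence. Theorem~\ref{thm:dichotomy} applies, whatever the law of $\theta_1$ and the overlaps between the images of the maps. This covers~\eqref{eq:Bernoulli} for every $a\in(0,1)$ and every Lipschitz $\Phi$. After a change of norm, it also covers $X_{n+1}=AX_n+\theta_{n+1}$ in $\R^k$, for any matrix $A$ of spectral radius less than $1$, any bounded innovations and any compactly supported initial distribution.
\end{exa}

\subsection{Switched dynamical systems with state-dependent rates}

Let $\mathcal E$ be a finite set and let $(F_i)_{i\in\mathcal E}$ be locally Lipschitz vector fields on $\R^k$ such that, for some $\gamma>0$,
\begin{equation}
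\label{eq:dissipative}
\langle F_i(x)-F_i(y),x-y\rangle\leq-\gamma\|x-y\|^2,\quad\forall x,y.
\end{equation}
We fix a closed ball $B$ of radius $R$ which is positively invariant for all the flows; any large ball centered at $0$ will do. Consider the process $(X_t,I_t)$ on $E=B\times\mathcal E$ such that $\dot X_t=F_{I_t}(X_t)$ and $I_t$ jumps from $i$ to $i'$ at rate $q_{ii'}(X_t)$. We assume that $q_{ii'}$ is Lipschitz and positive on $B$ if $(i,i')$ is an edge of a given strongly connected graph $\mathcal G$, and is zero otherwise. We equip $E$ with the distance $\1_{i\neq i'}+\1_{i=i'}\|x-y\|/(4R)$. Constant rates and soft killing were treated in~\cite{CSV}.

\begin{thm}
\label{thm:PDMP}
Let $\Phi:E\to\R$ be Lipschitz, let $\mu$ be a probability measure on $E$, and kill the process when the running supremum of $\Phi$ reaches $r$. For all $r$ outside a set of Hausdorff dimension zero, one of the following holds.
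\begin{description}
\item[\textmd{(i)}] The process is almost surely killed before a deterministic time.
\item[\textmd{(ii)}] The survival probability is equivalent to $c\,t^je^{-\lambda t}$ for some $c>0$, $j\in\Z_+$ and $\lambda\geq0$, and the conditional distributions converge in $\cW_d$, at rate $\varrho_j(t)$, to a quasi-stationary distribution.
\end{description}
\end{thm}

No bracket condition is imposed on the vector fields, and they may be tangent to the boundary of the domain.

\begin{proof}
We move the state dependence of the rates into the functional $V$. Let $\bar q$ be an upper bound of the rates and $K=\bar q\,|\mathcal E|$. Let $\P$ refer to the process whose environment jumps at the constant rate $\bar q$ along each edge of $\mathcal G$. On $\mathcal F_t$, the original process has density $e^{Kt-V_t}$ with respect to $\P$, where
\[
V_t=\sum_{\substack{0<s\leq t\\ I_{s-}\neq I_s,\ (I_{s-},I_s)\in\mathcal G}}\log\frac{\bar q}{q_{I_{s-}I_s}(X_s)}+\int_0^t\Big(K-\sum_{i':(I_s,i')\in\mathcal G}\big(\bar q-q_{I_si'}(X_s)\big)\Big)ds\geq0.
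\]
Its killed semigroup is thus $e^{Kt}P_t$, and it suffices to check the assumptions of Theorem~\ref{thm:dichotomy} for $\P$ and $V$.

As in~\cite{CSV}, let the two environments move independently until they meet, and together afterwards. If they start from the same state,~\eqref{eq:dissipative} gives~\eqref{eq:as} and~\eqref{eq:quenched}. In addition, $\Delta_0$ is then at most $C(1+N)$ times the initial distance, where $N$ is the number of jumps before time $1$, and~\eqref{eq:standing} follows. If they start from different states, the initial distance is $1$ and~\eqref{eq:standing} is trivial. Let $c_0>0$ be the smallest transition probability of the environment at time $1$. Conditionally on the whole first path, the environments have not met by time $n$ with probability at most $(1-c_0)^n$. The conditional expectation of the distance at time $t$ is therefore at most $e^{-\gamma t/2}+(1-c_0)^{\lfloor t/2\rfloor}$, which gives~\eqref{eq:quenched}.
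\end{proof}

\subsection{Dissipative equations with L\'evy noise}

Our results do not need local compactness. Let $E$ be a separable Hilbert space with $d(x,y)=1\wedge\|x-y\|$, and consider
\[
dX_t=F(X_t)\,dt+dL_t,
\]
where $F$ is Lipschitz and satisfies~\eqref{eq:dissipative}, and $L$ is any L\'evy process in $E$. Let $V=0$ and let $\Phi$ be $1$-Lipschitz for $d$. Two solutions driven by the same noise satisfy $\|X_t-Y_t\|\leq e^{-\gamma t}\|x-y\|$. So~\eqref{eq:standing} holds, and~\eqref{eq:quenched} holds on $D_r$ when this set is bounded. Theorem~\ref{thm:main} thus applies at all levels $r\notin\cN_\mu$ such that $D_r$ is bounded and $\lambda_0<\infty$, however degenerate the noise. Here is a case of uniqueness in which the L\'evy measure may be purely atomic.

\begin{prop}
Assume that the L\'evy measure of $L$ has full support. For all $r$ outside a set of Hausdorff dimension zero such that $D_r$ is bounded and nonempty, there is a unique quasi-stationary distribution, $\eta>0$ on $D_r$, and~\eqref{eq:uniformW} holds for every initial distribution on $D_r$.
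\end{prop}

\begin{proof}
Take $\mu$ with full support, so that $S=D$. Let $x,x'\in E$ and $\eps>0$. For all small $t>0$, with positive probability, $L$ makes one jump close to $x'-x$ and is otherwise uniformly small on $[0,t]$. The process started from $x$ then stays in $B(x,\eps)\cup B(x',\eps)$ and ends in $B(x',\eps)$. Hence (C1) holds for every $o\in D$.

Let $x\in D$ and let $\delta\in(0,1/2)$ satisfy $\Phi(x)+2\delta<r$. For some $s>0$, the process started from $x$ stays in $B(x,\delta)$ up to time $s$ with positive probability. By the previous paragraph, there are $t>s$ and $c>0$ such that, with probability at least $c$, it stays in $B(x,\delta)$ up to time $t$ and ends within distance $(1-e^{-\gamma s})\delta$ of $x$. On this event, any solution started in $B(x,\delta)$ stays in $B(x,2\delta)$ and belongs to $B(x,\delta)$ at time $t$. So $\E_xZ_{nt}\geq c^n$, which shows that $\lambda_0<\infty$ and $S_+=D$. We conclude with Proposition~\ref{prop:A} and Theorems~\ref{thm:generic} and~\ref{thm:uniform}.
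\end{proof}

\subsection{Counter-examples}
\label{sec:counter}

In this section $V=0$, and all the chains are iterated random contractions. On an interval, $d$ is the usual distance divided by the length of the interval.

\begin{count-exa}[The factor $t^j$ and the period occur on intervals of levels]
Consider~\eqref{eq:Bernoulli} with $a=1/3$ on $[-3/2,3/2]$. Let first $D=\{|x-2/3|>u\}$ with $1/6<u<1/2$, and $X_0=3/2$. The chain is killed exactly when a sign $+1$ follows a sign $-1$. So the survival probability is $(n+1)2^{-n}$, and the conditional distribution is uniform on the points $-3/2+3^{1-k}$, $0\leq k\leq n$. Its distance to its limit $\delta_{-3/2}$ is of order $1/n$. Let now $D=(-u,u)$ with $5/6<u<7/6$, and $X_0=3/4$. The only surviving path is $(-1)^n\,3/4$, so the period is $2$.
\end{count-exa}

\begin{count-exa}[An exceptional level]
We take $a=1/2$ in~\eqref{eq:Bernoulli} and use the classical conjugacy for contracted rotations (see~\cite{LN}). Let $\omega\in(0,1)$ be irrational and define the $1$-periodic functions
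\[
\theta(u)=2\big(\lfloor u\rfloor-\lfloor u-\omega\rfloor\big)-1\in\{-1,1\}\quad\text{and}\quad\psi(u)=\sum_{k\geq0}2^{-k}\theta(u-k\omega).
\]
Then $\psi(u+\omega)=\psi(u)/2+\theta(u+\omega)$. Summation by parts gives
\[
\psi(u)=-2-2\sum_{k\geq1}2^{-k}\lfloor u-k\omega\rfloor,\quad\forall u\in[0,1).
\]
So $\psi$ is strictly decreasing on $[0,1)$ and $\psi(1-)=\psi(0)-2$. The interval $D=(\psi(0)-2,\psi(0))$ contains $\psi(u)$ for all $u\notin\Z$. It contains at most one of the two successors of any point, since they are at distance $2$. Starting from $\psi(\omega)$, the survival probability is therefore $2^{-n}$, and the conditional distribution at time $n$ is the Dirac mass at $\psi((n+1)\omega)$. It converges along no arithmetic progression, although (A) holds.
\end{count-exa}

Our last result shows that ``Hausdorff dimension zero'' cannot be replaced by ``countable''.

\begin{prop}
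There are an iteration of random contractions on a compact space, a $1$-Lipschitz function $\Phi$ and an initial distribution $\mu$ such that, at uncountably many levels $r$, Condition (A) holds but every limit point of $\mu P_n/\mu P_n\1$ gives mass $0$ to $D_r$.
\end{prop}

\begin{proof}
Let $E=\{0,1\}^{\Z_+}$ with $d(x,y)=2^{-\min\{i:x_i\neq y_i\}}$, and let $\mu$ have full support. At each step, the chain inserts an independent letter in front of the sequence, equal to $1$ with probability $2/3$. This divides distances by $2$.

For $\omega\in[0,1]$, let $H_\omega$ be the set of sequences $(\lfloor u+(i+1)\omega\rfloor-\lfloor u+i\omega\rfloor)_{i\geq0}$, $u\in\R$. The number of ones in a prefix of length $N$ of such a sequence differs from $N\omega$ by at most $1$. This prefix is determined by the position of $(u\bmod1,\omega)$ relative to $O(N^2)$ lines, so there are at most $C_0N^4$ such prefixes in all. Choose integers $N_k\geq3^{k+2}$, $k\geq1$, such that
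\[
N_{k+1}\geq N_k+2\quad\text{and}\quad2C_0N_k^4\leq2^{N_k3^{-k}/2}.
\]
Let $\mathcal C$ be the Cantor set of the points $\omega=\sum_{k\geq1}2\omega_k3^{-k}$ with $\omega_k\in\{0,1\}$. The function $r(\omega)=\sum_k\omega_k2^{-N_k}$ is strictly increasing on $\mathcal C$. We define
\[
\Phi(x)=\inf_{\omega\in\mathcal C}\big(r(\omega)+d(x,H_\omega)\big).
\]

Fix one of the uncountably many $\omega\in\mathcal C$ with infinitely many digits $\omega_k=1$, and take $r=r(\omega)$. Then $D_r$ is the union over $\omega'<\omega$ in $\mathcal C$ of the open sets $\{d(\cdot,H_{\omega'})<r(\omega)-r(\omega')\}$. The chain can stay in such a set by following a sequence of $H_{\omega'}$ extended to the left. Hence, for some $c(\omega')>0$,
\begin{equation}
\label{eq:lower}
\mu P_n\1\geq c(\omega')\,(2^{\omega'}/3)^n,\quad\forall\omega'\in\mathcal C,\ \omega'<\omega.
\end{equation}
In particular $\lambda_0<\infty$ and (A) holds.

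For $k$ with $\omega_k=1$, let $U_k$ be the union of the sets above for which the digits of $\omega'$ and $\omega$ first differ at rank $k$. There $r(\omega)-r(\omega')<2^{1-N_k}$, so each point of $U_k$ shares its first $N_k$ letters with a sequence of one of these $H_{\omega'}$. Let $c_k$ be the midpoint of the gap of $\mathcal C$, of length $3^{-k}$, which separates these $\omega'$ from $\omega$. The number of ones among the first $N_k$ letters is at most $N_k(c_k-3^{-k}/2)+1$ on $U_k$, and at least $N_k(c_k+3^{-k}/2)-1$ on $U_l$ for $l>k$. One step changes this number by at most $1$, so a surviving path stays in a single set $U_k$.

To stay in $U_k$, each block of $N_k$ new letters must be one of at most $C_0N_k^4$ words, each of probability at most $2^{N_k(c_k-3^{-k}/2)+1}\,3^{-N_k}$. By the choice of $N_k$, this gives $\mu P_n(U_k)\leq C_k(2^{c_k}/3)^n$. Since $\omega$ has a nonzero digit beyond rank $k$, we can use~\eqref{eq:lower} with some $\omega'>c_k$. Hence $\mu P_n(U_k)/\mu P_n\1\to0$ for every $k$. The sets $U_k$ are open and cover $D_r$, which concludes the proof.
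\end{proof}

\end{document}
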